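\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\ra}{\rightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
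\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\begin{document}

\title{Strange duality in higher dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every moduli space of semi-stable sheaves of positive rank and fixed determinant, over any smooth projective variety of dimension at least two, satisfies a strange duality at large level. The dual moduli problem is that of sheaves of finite colength in a fixed split vector bundle. We deduce this from a rank-level duality, valid for all ranks and levels, between Quot schemes of points and the spaces used by Gieseker to construct moduli of sheaves. The main observation is that the Skew Cauchy Formula transforms vanishing conditions along diagonals into Pl\"ucker relations. No dimension count is involved.
\end{abstract}

\maketitle

\section{Introduction}

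Over a smooth projective curve, generalized theta functions of rank $r$ and level $l$ are dual to those of rank $l$ and level $r$. This strange duality is due to Belkale \cite{Be1}, \cite{Be2} and Marian-Oprea \cite{MO1}, and Pauly \cite{Pa} derived it from an affine version of the Skew Cauchy Formula. Le Potier conjectured an analogue for the projective plane, and the question has since been studied on other surfaces; see \cite{MO2} for a survey. The results we know of concern particular Chern classes on particular surfaces, mainly rational, K3 and abelian ones, see e.g.\ \cite{D}, \cite{Y}, \cite{MO3}, \cite{BMOY}. Here we prove a strange duality with no restriction on the variety or on the Chern classes.

\bigskip

Let $X$ be a smooth connected complex projective variety of dimension $d \geq 2$ with a very ample line bundle $\cO(1)$. Let $r \geq 1$, $D$ and $P$ be the rank, the determinant and the Hilbert polynomial of some coherent sheaf on $X$. We write $M$ for the moduli scheme of Gieseker semi-stable sheaves with these invariants. It may be reducible or non-reduced.

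Let $\cU$ be a direct sum of line bundles and let $c \geq 1$. In the Quot scheme of $\cU$, consider the open subset $Q$ of quotients $\cU \ra T \cong \cO_Z$, where $Z \subset X$ has length $c$ and at least $c-1$ distinct points. The kernel $F$ of such a quotient has double dual $\cU$. The sheaves $F$ are therefore classified by the smooth irreducible stack
$$ \cN(\cU,c) = [\,Q/\Aut \cU\,]. $$
If $\chi(E \otimes^{L} F) = 0$, the lines $\det R\Gamma(E \otimes^{L} F)^{-1}$ form a theta line bundle $\Theta$ on $\cN(\cU,c)$ when $F$ varies, and a theta line bundle on $M$ when $E$ varies (see sections \ref{thetaQ} and \ref{moduli} for the definitions). If moreover $E \otimes \cU$ has no higher cohomology, the determinant of
\begin{equation} \label{evaluation}
H^0(X, E \otimes \cU) \lra H^0(X, E \otimes T)
\end{equation}
gives the theta function $\theta(E,F)$.

\bigskip

{\bf Main Theorem.} {\em Choose successively integers $N \gg 0$, $q \gg N$ and $a \gg q$. For $k \geq 1$ put
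$$ \cU_k = \big( \cO(N)^{\oplus a} \oplus \cO(q) \oplus \cO(q+1) \big)^{\oplus rk}, \qquad
c_k = k \big( aP(N) + P(q) + P(q+1) \big). $$
The corresponding theta line bundle on $M$ is the $k$-th power of an ample line bundle $\cL$, and for all sufficiently large $k$ the theta function induces an isomorphism
$$ SD : H^0(M, \cL^k)^* \lra H^0\big(\cN(\cU_k,c_k), \Theta\big). $$
}

\bigskip

For vector bundles with vanishing Chern classes one line bundle suffices, and the statement looks very much like the one for curves. Take $D = \cO$ and $P(t) = r\chi(\cO(t))$, and write $\mathcal{SU}_X(r)$ for $M$. Its points are the conjugacy classes of representations $\pi_1(X) \ra \mathrm{SU}(r)$, see \cite{S}.

\begin{thm} \label{flat}
Let $N \gg 0$ and $e = h^0(\cO(N))$. The theta line bundle on $\mathcal{SU}_X(r)$ attached to $\cN(\cO(N)^{\oplus l}, le)$ is the $l$-th power of an ample line bundle $\cL$, and for all sufficiently large $l$ the map
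$$ SD : H^0(\mathcal{SU}_X(r), \cL^l)^* \lra H^0\big(\cN(\cO(N)^{\oplus l}, le), \Theta\big) $$
is an isomorphism.
\end{thm}

Both results come from a duality which needs no asymptotic hypothesis. Let $L_i$ be finitely many pairwise non-isomorphic line bundles. Let $U_i$ and $V_i$ be non-zero vector spaces of dimensions $l_i$ and $n_i$, and put
\begin{equation} \label{UV}
\cU = \bigoplus_i U_i \otimes L_i, \qquad \cV = \bigoplus_i V_i \otimes L_i^{-1}.
\end{equation}
A homomorphism from $\cV$ to a torsion-free sheaf of rank $r$ and determinant $D$ has a Gieseker point in $\Hom(\Lambda^r \cV, D)$. In section \ref{Gieseker} we write down equations satisfied by these points. They define an affine scheme $\cG$, whose graded coordinate ring is denoted by $\CC[\cG]$. Let $\Theta_Q$ be the line bundle on $Q$ with fibers $\det H^0(T)^{r-1} \otimes \det H^0(T \otimes D)$.

\begin{thm} \label{exact}
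Let $X$, $D$, $r$ and $c$ be arbitrary.
\begin{enumerate}
\item If $\sum_i l_i n_i = rc$, the theta function identifies $H^0(\cN(\cU,c), \Theta)^*$ with the space of semi-invariants of weight $\bigotimes_i (\det V_i)^{l_i}$ in $\CC[\cG]$.
\item If $\cU = U \otimes \cO$ and $\cV = V \otimes \cO$, then for every Young diagram $Y$ with $rc$ boxes, at most $\dim U$ rows and at most $\dim V$ columns,
$$ \Hom_{\GL(U)}\big(S_Y U, H^0(Q,\Theta_Q)\big)^* \cong \Hom_{\GL(V)}\big(S_{{}^tY} V, \CC[\cG]_c\big). $$
\end{enumerate}
\end{thm}

On the left of (2) the level is $r$, and on the right $r$ is the rank. As for conformal blocks, the exchange transposes Young diagrams.

\bigskip

Let us be precise about the scope of the Main Theorem. If $d \geq 3$ and $H^1(X, \cU^* \otimes \cU) = 0$, then $\cN(\cU,c)$ is open in the stack of all coherent sheaves (Proposition \ref{open}). This covers every variety with $d \geq 3$ and $H^1(\cO_X) = 0$, once $\cO(1)$ is replaced by a multiple. On a surface, $\cN(\cU,c)$ is in general only a stratum of that stack. We do not prove that theta functions are determined by their restriction to this stratum, so Le Potier's conjecture itself does not follow. Also, the sheaves $F$ in the Main Theorem are not semi-stable, and our bound on $k$ is not effective.

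\bigskip

Several ideas are borrowed. Quot schemes, in a different role, entered the subject in \cite{MO1}, and sheaves with trivial double dual are studied in \cite{GJ}. Sections of $\Theta_Q$ generalize the Laughlin states on curves, see \cite{K}; such states were written as determinants of sections of vector bundles in \cite{IL}. Describing the dual of a ring of currents by vanishing conditions on diagonals is the method of Feigin-Stoyanovsky \cite{FS}. Our quadratic equations are a version in several variables of the semi-infinite Pl\"ucker relations of Feigin-Makedonskyi \cite{FM}. Theorem \ref{exact} is analogous to the reciprocity of Derksen-Weyman \cite{DW} for quivers. The passage from $\cG$ to $M$ adapts the constructions of Gieseker \cite{G}, of Le Potier and Simpson (see \cite{HL}) and of \'Alvarez-C\'onsul and King \cite{AK}, together with Gotzmann's use of two consecutive degrees.

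\bigskip

Sections 2 and 3 describe the two sides of Theorem \ref{exact}, which is proved in section 4. Section 5 contains an estimate for spaces of sections. The Main Theorem and Theorem \ref{flat} are proved in section 6.

\bigskip

\section{Theta functions on Quot schemes}

We keep the notation \eqref{UV} and put $U = \bigoplus U_i$ and $V = \bigoplus V_i$. We fix a non-empty affine open subset $X_0 \subset X$ and trivializations of $D$ and of the $L_i$ over $X_0$. The ideal of the diagonal of $X_0 \times X_0$ is denoted by $I_\Delta$.

\subsection{The theta line bundle} \label{thetaQ}

Let $\pi : \PP \ra X$ be the bundle of rank one quotients of $\cU$. Let $\PP^{[c]}_*$ be the open subset of its Hilbert scheme formed by the subschemes of length $c$ with at least $c-1$ distinct points. It is smooth and irreducible. A quotient of $\cU$ which is a line bundle on $Z$ is the same as a section of $\pi$ over $Z$. So $Q$ is the open subset of $\PP^{[c]}_*$ of subschemes on which $\pi$ is an embedding. Its complement has codimension at least $2$, because $d \geq 2$.

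The group $\Aut \cU$ is the semi-direct product of $\prod \GL(U_i)$ and of a unipotent group with Lie algebra
$$ \mathfrak{n} = \bigoplus_{i \neq j} \Hom(L_i,L_j) \otimes \Hom(U_i,U_j). $$
It acts on $Q$ and on $\Theta_Q$. When $\sum l_i n_i = rc$ we define a line bundle on $\cN(\cU,c)$ by
$$ \Theta = \Theta_Q \otimes \bigotimes_i (\det U_i)^{-n_i}. $$
This is the usual $\det R\Gamma(E \otimes^L F)^{-1}$ for a sheaf $E$ of rank $r$ and determinant $D$ with $\chi(E \otimes L_i) = n_i$. Thus $H^0(\cN(\cU,c),\Theta)$ consists of the sections of $\Theta_Q$ which have weight $\bigotimes (\det U_i)^{n_i}$ and are killed by $\mathfrak{n}$.

\begin{prop} \label{open}
If $d \geq 3$ and $H^1(X,\cU^* \otimes \cU) = 0$, then $\cN(\cU,c)$ is an open substack of the stack of coherent sheaves on $X$.
\end{prop}

\begin{proof}
We have $\Ext^i(T,\cU) = 0$ for $i \leq 2$. Hence $\Hom(F,\cU) = \End \cU$ and $\Ext^1(F,\cU) = 0$, and we obtain an exact sequence
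$$ 0 \ra \End F \ra \End \cU \ra \Hom(F,T) \ra \Ext^1(F,F) \ra 0. $$
As $Q$ is smooth, the morphism from $\cN(\cU,c)$ to the stack of sheaves is \'etale. It is fully faithful on points because $F^{**} = \cU$.
\end{proof}

\subsection{Vanishing along the diagonals}

For $0 \leq b \leq r$ let $e_b \in \CC[\mathfrak{S}_{2r}]$ be the central idempotent attached to the Young diagram $(r+b,r-b)$. It acts on
$$ \Sym^r U \otimes \Sym^r U = \bigoplus_{b=0}^r S_{(r+b,r-b)} U \subset U^{\otimes 2r} $$
as the projector onto the $b$-th summand. We view an element $\Psi$ of $H^0(X,\Sym^r \cU \otimes D)^{\otimes c}$ as a function of $(x_1,\ldots,x_c) \in X_0^c$ with values in $(\Sym^r U)^{\otimes c}$.

\begin{prop} \label{Laughlin}
The space $H^0(Q,\Theta_Q)$ is $\Aut \cU$-equivariantly isomorphic to the space of those $\Psi \in H^0(X,\Sym^r \cU \otimes D)^{\otimes c}$ which satisfy the following conditions.
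\begin{enumerate}
\item The group $\mathfrak{S}_c$ acts on $\Psi$ through $\sgn^r$.
\item For $1 \leq b \leq r$ and $\alpha \neq \beta$, the function obtained by applying $e_b$ to the factors $\alpha$ and $\beta$ of $\Psi$ vanishes to order at least $b$ along $\{ x_\alpha = x_\beta \}$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\PP^c_* \subset \PP^c$ be the set of tuples with at least $c-1$ distinct entries. Blow up its diagonals, which are disjoint, and let $\Delta$ be the exceptional divisor. The quotient of the blow-up by $\mathfrak{S}_c$ is $\PP^{[c]}_*$. For a line bundle $A$ on $\PP$, the pull-back of the tautological bundle $A^{[c]}$ maps to $\bigoplus \mathrm{pr}_\alpha^* A$, and the determinant of this map vanishes simply along $\Delta$. So $\det A^{[c]}$ pulls back to $A^{\boxtimes c}(-\Delta) \otimes \sgn$, and $\Theta_Q$ pulls back to
$$ (\cO_\PP(r) \otimes \pi^* D)^{\boxtimes c}(-r\Delta) \otimes \sgn^r. $$
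Sections extend across subsets of codimension $2$. Hence $H^0(Q,\Theta_Q)$ is the space of those $\Psi$ which satisfy (1) and vanish to order $r$ along the diagonals of $\PP^c$.

Over $X_0$ we have $\PP = X_0 \times \PP(U)$. As a space of bihomogeneous polynomials on $\PP(U) \times \PP(U)$, the module $S_{(r+b,r-b)}U$ has highest weight vector $(u_1u_2' - u_2u_1')^{r-b}(u_1u_1')^b$. The filtration by order of vanishing along the diagonal is $\GL(U)$-stable, so its $m$-th step is the sum of the modules with $r-b \geq m$. Therefore the order of $\Psi$ along a diagonal of $\PP^c$ is the minimum over $b$ of $r-b+\mathrm{ord}(e_b\Psi)$, where $\mathrm{ord}$ is the order along the corresponding diagonal of $X_0^c$. This gives (2).
\end{proof}

\bigskip

\section{Gieseker spaces} \label{Gieseker}

An element $p \in \Hom(\Lambda^r \cV, D)$ gives for each $x \in X_0$ an alternating $r$-linear form $p(x)$ on $V$. Let ${}^te_b$ be the central idempotent attached to the transpose of $(r+b,r-b)$. It is the image of $e_b$ under the automorphism $\sigma \mapsto \sgn(\sigma)\sigma$ of $\CC[\mathfrak{S}_{2r}]$.

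\begin{defi}
The {\em Gieseker space} $\cG$ is the closed subscheme of the affine space $\Hom(\Lambda^r \cV, D)$ defined by the following two sets of equations.
\begin{itemize}
\item[(G1)] For $1 \leq b \leq r$, the linear form $(p(x) \otimes p(x')) \circ {}^te_b$ on $V^{\otimes 2r}$ has coefficients in $I_\Delta^b$.
\item[(G2)] Let $i \neq j$, $h \in \Hom(L_i,L_j)$ and $v \in V_i$, and let $v_1, \ldots, v_{n_j}$ be a basis of $V_j$. Take a product $p(y_1) \otimes \cdots \otimes p(y_m)$ with $y_1, \ldots, y_m \in X_0$. Select $n_j+1$ of its arguments and fill the others with arbitrary vectors of $V$. Then the alternating sum over all ways of inserting $v_1, \ldots, v_{n_j}, hv$ into the selected arguments is zero. Here $hv$ stands for $h(y)v$ when it is inserted into $p(y)$.
\end{itemize}
\end{defi}

The group $\prod \GL(V_i)$ acts on $\cG$. For $x = x'$, the equations (G1) say that $p(x) \otimes p(x)$ lies in the Cartan square of $\Lambda^r V^*$. These are the Pl\"ucker relations, which define the Grassmannian as a scheme. So a point $p$ of $\cG$, with values in any $\CC$-algebra, defines a rank $r$ quotient bundle of $\cV$ with determinant $D$ over the open set where $p$ does not vanish.

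\begin{lem} \label{familyG}
Let $\cE$ be a flat family of torsion-free sheaves of rank $r$ on $X$, with an isomorphism $\det \cE \cong D$ and a homomorphism $\varphi : \cV \ra \cE$. Assume that for all $h \in \Hom(L_i,L_j)$ and $v \in V_i$, the section $h\varphi(v)$ of $\cE \otimes L_j$ is a linear combination of elements of $\varphi(V_j)$, with functions on the base as coefficients. Then $p = \Lambda^r \varphi$ defines a morphism from the base to $\cG$.
\end{lem}

\begin{proof}
The locus where $\cE$ is not locally free has codimension at least $2$ in each fiber. So $p$ is defined everywhere, and the equations may be checked where $\cE$ is free. The equations (G2) follow at once from the assumption.

For (G1), write $p(x) = \lambda_1(x) \wedge \cdots \wedge \lambda_r(x)$ and $\lambda_s(x') = \lambda_s(x) + \delta_s$, where $\delta_s$ has coefficients in $I_\Delta$. Expand $p(x) \otimes p(x')$. A term with at least $b$ factors $\delta_s$ lies in $I_\Delta^b$. In any other term, every set of $r+b$ factors contains more than $r$ of the $\lambda_s(x)$, hence a repeated one. Such a term is killed by all antisymmetrizers on $r+b$ letters. It is then killed by ${}^te_b$, whose diagram has a column of length $r+b$.
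\end{proof}

\bigskip

\section{Rank-level duality}

In this section we prove Theorem \ref{exact}.

\subsection{The Skew Cauchy Formula}

Let $S = \{1,\ldots,c\} \times \{1,\ldots,r\}$. We call its elements {\em slots}, and we call the subsets $\{\alpha\} \times \{1,\ldots,r\}$ {\em sites}. If the slot $s$ belongs to the site $\alpha$, we write $x_s = x_\alpha$.

Put $W = \bigoplus U_i \otimes V_i$ and fix bases $(u_{i\mu})$ of $U_i$ and $(v_{i\nu})$ of $V_i$. Let $Y_i$ be Young diagrams with at most $l_i$ rows and at most $n_i$ columns, and with $rc$ boxes altogether. The vector
$$ \omega = \bigwedge_i \ \bigwedge_{(\mu,\nu) \in Y_i} u_{i\mu} \otimes v_{i\nu} \ \in \ \Lambda^{rc} W \subset U^{\otimes S} \otimes V^{\otimes S} $$
is the highest weight vector of the summand $\bigotimes S_{Y_i}U_i \otimes S_{{}^tY_i}V_i$ in the Skew Cauchy Formula. A superscript $+$ will denote the space of highest weight vectors of weight $(Y_i)$ in a $\prod \GL(U_i)$-module, or of weight $({}^tY_i)$ in a $\prod \GL(V_i)$-module. This operation is exact. Contraction with $\omega$ is a linear map
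$$ \omega^\sharp : (U^*)^{\otimes S} \lra V^{\otimes S}. $$
We normalize it so that, for $\phi_s \in U^*$ and $\lambda_s \in V^*$,
\begin{equation} \label{omegadet}
\big\langle \omega^\sharp(\otimes_s \phi_s), \otimes_s \lambda_s \big\rangle = \det \big( (\phi_s \otimes \lambda_s)|_W \big)_{s \in S},
\end{equation}
where the columns correspond to the basis vectors of $W$ occurring in $\omega$.

\begin{lem} \label{Howe}
The map $\omega^\sharp$ satisfies $\omega^\sharp \sigma = \sgn(\sigma) \sigma \omega^\sharp$ for every permutation $\sigma$ of $S$. For every assignment $s \mapsto i(s)$ it maps $\bigotimes U_{i(s)}^*$ to $\bigotimes V_{i(s)}$. Its image is $(V^{\otimes S})^+$ and its kernel is the annihilator of $(U^{\otimes S})^+$.
\end{lem}

\begin{proof}
The first two assertions are clear from \eqref{omegadet}. Fix an assignment. The spaces $(\bigotimes U_{i(s)})^+$ and $(\bigotimes V_{i(s)})^+$ are both zero unless each $i$ occurs $|Y_i|$ times. In that case they are irreducible modules over $\prod \mathfrak{S}_{|Y_i|}$, by Schur-Weyl duality. The component of $\omega$ in their tensor product is non-zero and transforms by the sign character. So it is a non-degenerate tensor.
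\end{proof}

\subsection{Matching the relations}

Consider the finite-dimensional spaces
$$ \bU = \big( H^0(\cU^{\otimes r} \otimes D)^{\otimes c} \big)^*, \qquad
\bV = \big( H^0((\cV^*)^{\otimes r} \otimes D)^{\otimes c} \big)^*. $$
Both are direct sums over the assignments $s \mapsto i(s)$. The summands are $\bigotimes U_{i(s)}^*$ and $\bigotimes V_{i(s)}$, tensored with the {\em same} space of coefficients, because $U_i$ in $\cU$ and $V_i^*$ in $\cV^*$ are twisted by the same line bundle $L_i$. Hence $\omega^\sharp$ extends to a map $\bU \ra \bV$. By Lemma \ref{Howe} its image is $\bV^+$ and its kernel is the annihilator of $(\bU^*)^+$. It follows that for any subspace $\bU' \subset \bU$
\begin{equation} \label{transfer}
\big( (\bU')^\perp \cap (\bU^*)^+ \big)^* \cong \bV^+ / \omega^\sharp(\bU').
\end{equation}

For a linear form $\xi$ on $\cO(X_0^c)$ and $t \in (U^*)^{\otimes S}$, let $[\xi;t] \in \bU$ be the form $\Psi \mapsto \xi \langle \Psi, t \rangle$. Define $[\xi;t] \in \bV$ in the same way for $t \in V^{\otimes S}$. These elements span $\bU$ and $\bV$, even if $\xi$ is restricted to evaluations at points, and $\omega^\sharp[\xi;t] = [\xi;\omega^\sharp t]$.

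Let $\bU_1 \subset \bU$ and $\bV_1 \subset \bV$ be the subspaces spanned by the two columns of the following table.
$$ \begin{array}{c|c}
\bU_1 & \bV_1 \\ \hline
\rule{0pt}{14pt} [\xi;\sigma t] - [\xi;t] & [\xi;\sigma t] - \sgn(\sigma)[\xi;t] \\
\rule{0pt}{14pt} [\tau\xi;\tau t] - \sgn(\tau)^r[\xi;t] & [\tau\xi;\tau t] - [\xi;t] \\
\rule{0pt}{14pt} [\eta;e_b t] & [\eta;{}^te_b t]
\end{array} $$
In the first row $\sigma$ is a permutation of $S$ preserving each site. In the second row $\tau \in \mathfrak{S}_c$ permutes the sites and the variables. In the third row the idempotents act on the slots of two sites $\alpha \neq \beta$, and $\eta$ is a linear form vanishing on the $b$-th power of the ideal of $\{x_\alpha = x_\beta\}$.

Proposition \ref{Laughlin} says that $\bU_1^\perp = H^0(Q,\Theta_Q)$. On the other side, evaluation on $p^{\otimes c}$ maps $\bV$ onto the space of polynomials of degree $c$ on $\Hom(\Lambda^r \cV, D)$. The first two rows span the kernel of this map. The third row maps onto the part of degree $c$ of the ideal generated by (G1).

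\begin{lem} \label{match1}
We have $\omega^\sharp(\bU_1) = \bV_1^+$.
\end{lem}

\begin{proof}
As a permutation of $S$, the element $\tau$ has sign $\sgn(\tau)^r$. So by Lemma \ref{Howe} the map $\omega^\sharp$ sends each entry on the left, up to sign, to the entry on the right with $t$ replaced by $\omega^\sharp t$. The tensors $\omega^\sharp t$ run through $(V^{\otimes S})^+$. Each entry on the right is a $\prod \GL(V_i)$-equivariant linear function of $t$, so the lemma follows by exactness.
\end{proof}

If there is only one index $i$, there are no equations (G2), and $\bV/\bV_1 = \CC[\cG]_c$. Lemma \ref{match1} and \eqref{transfer} then prove part (2) of Theorem \ref{exact}.

\subsection{Unipotent invariance}

Assume now that $\sum l_i n_i = rc$, and let $Y_i$ be the rectangle with $l_i$ rows and $n_i$ columns. Then $\omega$ spans $\det W$, and the superscript $+$ denotes semi-invariants of weight $\bigotimes (\det U_i)^{n_i}$ or $\bigotimes (\det V_i)^{l_i}$.

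Let $\bU_2 = \mathfrak{n} \cdot \bU$, so that $\bU_2^\perp$ is the space of $\mathfrak{n}$-invariants. Let $i \neq j$ and $h \in \Hom(L_i,L_j)$, and let $B \subset S$ have $n_j+1$ elements. For each $\xi$ define
$$ \Phi : V_i \otimes V^{\otimes (S \setminus B)} \lra \bV, \qquad
v \otimes t' \longmapsto \sum_{s \in B} \pm \big[ h(x_s)\xi \, ; \, v \otimes \varepsilon_j \otimes t' \big]. $$
Here $v$ is placed in the slot $s$, the tensor $\varepsilon_j = v_{j1} \wedge \cdots \wedge v_{jn_j}$ is placed in the slots $B \setminus \{s\}$, and the signs alternate along $B$. Let $\bV_2$ be the sum of the images of all the maps $\Phi$. By construction $\bV_2$ maps onto the part of degree $c$ of the ideal generated by (G2). Therefore
$$ \bV/(\bV_1+\bV_2) = \CC[\cG]_c. $$

\begin{lem} \label{match2}
We have $\omega^\sharp(\bU_2) = \bV_2^+$.
\end{lem}

\begin{proof}
Call the basis vectors of $U_i$ {\em colours of type $i$}. A monomial $t \in (U^*)^{\otimes S}$ in the dual basis is a colouring of the slots. By \eqref{omegadet}, $\omega^\sharp t = 0$ unless every colour of type $i$ occurs $n_i$ times, for all $i$. In that case $\pm\omega^\sharp t$ is a product of tensors $\varepsilon_i$, one for each colour.

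Let $u$ and $u'$ be colours of types $i \neq j$, and let $h \in \Hom(L_i,L_j)$. The element of $\mathfrak{n}$ sending $u$ to $hu'$ maps $[\xi;t]$, up to sign, to
\begin{equation} \label{recolour}
\sum_{s \in B} [h(x_s)\xi ; t_s],
\end{equation}
where $B$ is the set of slots of colour $u'$, and $t_s$ is obtained from $t$ by giving $s$ the colour $u$. The elements \eqref{recolour} span $\bU_2$. The image of \eqref{recolour} under $\omega^\sharp$ is zero unless $|B| = n_j+1$, the set $C$ of slots of colour $u$ has $n_i-1$ elements, and every other colour of type $m$ occurs $n_m$ times.

Assume that these conditions hold, and pair $\sum_{s \in B} h(x_s)\, \omega^\sharp t_s$ with $\otimes_s \lambda_s$. The result is the coefficient of $z$ in the determinant \eqref{omegadet} for $t$, after the rows $s \in B$ are replaced by $(u'^* + zh(x_s)u^*) \otimes \lambda_s$. The colours other than $u$ and $u'$ contribute tensors $\varepsilon_m$ as before. The rows $B \cup C$ form a square block with determinant
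$$ \pm z \det \big( h(x_s)\lambda_s(v), \lambda_s(v_{j1}), \ldots, \lambda_s(v_{jn_j}) \big)_{s \in B}, $$
where $v \in V_i$ is the contraction of $\varepsilon_i$ with $(\lambda_s)_{s \in C}$. So $\omega^\sharp$ maps \eqref{recolour} to $\pm\Phi(w)$, where $w \in V_i \otimes V^{\otimes (S \setminus B)}$ is a product of tensors $\varepsilon_m$, one of which occupies the first factor $V_i$ together with the slots $C$. The product has $l_m$ factors of type $m$ for $m \neq j$, and $l_j-1$ factors of type $j$. Every such product arises from some colouring.

By the first fundamental theorem for the special linear group, these products span the semi-invariants of weight $(\det V_j)^{-1} \otimes \bigotimes (\det V_m)^{l_m}$ in the source of $\Phi$. The map $\Phi$ becomes equivariant when its source is twisted by $\det V_j$. Hence the elements $\Phi(w)$ span $\bV_2^+$.
\end{proof}

Applying \eqref{transfer} to $\bU' = \bU_1 + \bU_2$ we obtain an isomorphism
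\begin{equation} \label{duality}
H^0(\cN(\cU,c),\Theta)^* \cong \bV^+/(\bV_1^+ + \bV_2^+) = \CC[\cG]^+.
\end{equation}
It remains to recognize it. Let $F \in Q$ be given by distinct points $x_\alpha \in X_0$ and linear forms $\phi_\alpha \in U^*$. Evaluation at $F$ is the form $[\mathrm{ev}_x ; \otimes_\alpha \phi_\alpha^{\otimes r}]$. Let $\theta_F \in \CC[\cG]^+$ be its image. If $p(x_\alpha) = \lambda_{\alpha 1} \wedge \cdots \wedge \lambda_{\alpha r}$, then \eqref{omegadet} shows that $\theta_F(p)$ is, up to a universal non-zero constant, the determinant of
\begin{equation} \label{thetaF}
(\phi_\alpha \otimes \lambda_{\alpha\beta})_{\alpha,\beta} : \ \bigoplus_i U_i \otimes V_i \lra \bigoplus_{\alpha=1}^c \CC^r.
\end{equation}
When $p$ is the Gieseker point of a sheaf $E$ which is locally free at the $x_\alpha$, with $V_i = H^0(E \otimes L_i)$, this is the map \eqref{evaluation}. Thus the determinant of \eqref{evaluation} extends to a regular section $\theta$, namely the tensor defining \eqref{duality}. This proves Theorem \ref{exact}. Since the points $F$ considered are dense in $Q$, we also see that {\em the functions $\theta_F$ span $\CC[\cG]^+$.}

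\bigskip

\section{An estimate for spaces of sections}

A point of $\cG$ does not prescribe the Hilbert polynomial of the associated sheaf. We therefore need an estimate which is uniform over an unbounded family. We write $P_G$ for the Hilbert polynomial of $G$ and order polynomials by their values at large integers. A torsion-free sheaf on $\PP^n$ has {\em type $\leq m$} if its restriction to a general line is a sum of line bundles of degree at most $m$. For $n=0$ this condition is empty.

\begin{lem} \label{estimate}
Let $n \geq 0$ and $m$ be integers, and let $R$ be an integer-valued polynomial of degree $n$ with positive leading coefficient. There exists $N_0$ such that $h^0(G(N)) < R(N)$ for all $N \geq N_0$ and all torsion-free sheaves $G$ on $\PP^n$ of type $\leq m$ with $P_G < R$.
\end{lem}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Put $R'(t) = R(t) - R(t-1)$. The restriction $G'$ of $G$ to a general hyperplane is torsion-free of type $\leq m$, and $P_{G'} \leq R'$. The difference $h^0(G(t)) - h^0(G(t-1))$ is the rank of the restriction map
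$$ \rho_t : H^0(G(t)) \lra H^0(G'(t)). $$
The rank of $G$ is bounded and $H^0(G(t)) = 0$ for $t < -m$. By successive restrictions, $h^0(G(t))$ is therefore bounded in terms of $n$, $m$, $R$ and $t$.

Choose $N_1$ which works for $(n-1,m,R')$. Torsion-free sheaves of type $\leq m$ on $\PP^{n-1}$ with Hilbert polynomial equal to $R'$ form a bounded family (\cite{HL} Theorem 3.3.7), so we may assume that they are all $N_1$-regular. Let $N \geq N_1$. There are two cases.

\medskip

\noindent {\bf Case 1:} $P_{G'} = R'$, and $\rho_t$ is surjective for some $t \in [N_1,N]$. By regularity of $G'$, the map $\rho_{t'}$ is surjective for all $t' \geq t$. Then $H^i(G(t'-1)) \ra H^i(G(t'))$ is injective for all $i \geq 1$ and $t' \geq t$. So $G(N)$ has no higher cohomology, and $h^0(G(N)) = P_G(N)$. This is less than $R(N)$, because $R - P_G$ is a positive constant.

\medskip

\noindent {\bf Case 2:} Otherwise $\rk \rho_t \leq R'(t) - 1$ for all $t \in [N_1,N]$. This follows from the induction hypothesis if $P_{G'} < R'$, and from regularity if $P_{G'} = R'$. Summing over $t$ gives
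$$ h^0(G(N)) \leq R(N) - (N-N_1+1) + h^0(G(N_1-1)) - R(N_1-1). $$
The last two terms are bounded independently of $G$, and the lemma follows.
\end{proof}

\begin{prop} \label{quotients}
There exists $N_0$, depending only on $X$, $\cO(1)$, $r$ and $P$, with the following property. Let $N \geq N_0$, and let $E$ be a torsion-free sheaf of rank $r$ on $X$ such that $r\,h^0(G(N)) \geq \rk(G) P(N)$ for all torsion-free quotients $G$ of $E$. Then $rP_G \geq \rk(G) P$ for all these quotients.
\end{prop}

\begin{proof}
All constants below depend only on $X$, $\cO(1)$, $r$ and $P$. Let $\delta$ be the degree of $X$, and let $\hat\mu$ be the slope, normalized so that $\hat\mu(G(1)) = \hat\mu(G)+1$. For a $\mu$-semi-stable sheaf $G$ of rank at most $r$, the Le Potier-Simpson estimate (\cite{HL} Corollary 3.3.8) gives
$$ \frac{h^0(G(N))}{\rk G} \leq \frac{\delta}{d!} \max\big(0, \hat\mu(G) + N + C_1\big)^d. $$
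For large $N$ we have $P(N)/r \geq \frac{\delta}{d!}(N-C_2)^d > 0$. Applying this to the last Harder-Narasimhan quotient of $E$, we find $\hat\mu_{\min}(E) \geq -C_1-C_2$.

Suppose that a torsion-free quotient $G$ of rank $s$ has $rP_G < sP$. Its slope is bounded above and its minimal slope is bounded below, so $\hat\mu_{\max}(G) \leq C_3$. Fix a finite linear projection $f : X \ra \PP^d$ and an integer $C_4$ such that $(f_*\cO_X)(C_4)$ is globally generated. If $G_1 \subset f_*G$ is the maximal destabilizing subsheaf, the $f_*\cO_X$-submodule it generates is a quotient of a sum of copies of $G_1(-C_4)$. Hence the slope of $G_1$ is bounded above. By the Grauert-M\"ulich theorem (\cite{HL} Theorem 3.0.1), applied to the Harder-Narasimhan factors, $f_*G$ has type $\leq C_5$. Lemma \ref{estimate} for $f_*G^{\oplus r}$ and $R = sP$ now gives $r\,h^0(G(N)) < sP(N)$ if $N_0$ is large enough. This is a contradiction.
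\end{proof}

\bigskip

\section{Proof of the Main Theorem}

By Theorem \ref{exact} we have to compare semi-invariants on $\cG$ with sections on $M$. We will show that the semi-stable locus of $\cG$ is, as a scheme, the usual parameter space of semi-stable sheaves.

\subsection{Choice of the constants} \label{constants}

Embed $X$ in a projective space $\PP^n$ by $\cO(1)$. Choose $N \geq N_0$ such that every semi-stable sheaf $E$ with Hilbert polynomial $P$ is $N$-regular and satisfies
\begin{equation} \label{LePotier}
r\,h^0(E'(m)) \leq \rk(E') P(m) \qquad \text{for all } E' \subset E \text{ and } m \geq N.
\end{equation}
This is possible by \cite{HL} Theorem 4.4.1. We also require $P(m) > 0$ for $m \geq N$.

The torsion-free rank $r$ quotients $E$ of $\cO_X(-N)^{\oplus P(N)}$ with $\deg E \leq \deg D$ form a bounded family, by Grothendieck's lemma (\cite{HL} Lemma 1.7.9). Choose $q > N$ such that for each of them
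\begin{itemize}
\item $E$ and the kernel $\cK$ of $\cO_{\PP^n}(-N)^{\oplus P(N)} \ra E$ are $q$-regular;
\item if $P_E > P$, then $P_E(q) > P(q)$.
\end{itemize}
Put $(m_0,m_1,m_2) = (N,q,q+1)$, $L_i = \cO(m_i)$ and $n_i = P(m_i)$, and choose $a > r(n_1+n_2)$. The multiplicities in $\cU_k$ are $(l_0,l_1,l_2) = (rka,rk,rk)$, and $\sum l_in_i = rc_k$.

The scheme $\cG$ does not depend on $k$. Let $\chi$ be the character $(\det V_0)^{ra} (\det V_1)^r (\det V_2)^r$ and let $B_k \subset \CC[\cG]$ be the space of semi-invariants of weight $\chi^k$. Theorem \ref{exact} reads
\begin{equation} \label{Bk}
H^0(\cN(\cU_k,c_k),\Theta)^* \cong B_k \qquad (k \geq 1).
\end{equation}
Let $\cG^{ss} \subset \cG$ be the open subscheme where some element of some $B_k$, $k \geq 1$, does not vanish.

\subsection{The moduli space} \label{moduli}

Let $\cP$ be the scheme classifying semi-stable sheaves $E$ with Hilbert polynomial $P$, together with isomorphisms $\det E \cong D$ and $V_i \cong H^0(E(m_i))$. It is a torsor under $\CC^* \times \GL(V_1) \times \GL(V_2)$ over the locally closed subscheme of the Quot scheme of $V_0 \otimes \cO(-N)$ whose good quotient is $M$ (\cite{HL} section 4.3). So $M$ is the good quotient of $\cP$ by $\prod \GL(V_i)$.

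Fix $x \in X$. With the values of $l_i$ for $k=1$, consider the line bundle with fibers
$$ (\det E)_x^{\,c_1} \otimes \bigotimes_i \det H^0(E(m_i))^{-l_i}. $$
A direct summand $E'$ of a polystable sheaf $E$ satisfies $\sum l_i P_{E'}(m_i) = c_1 \rk E'$. So $\Aut E$ acts trivially on the fiber, and the line bundle descends to a line bundle $\cL$ on $M$ (\cite{HL} Theorem 4.2.15). The sections of $\cL^k$ are the semi-invariants of weight $\chi^k$ on $\cP$.

\begin{prop} \label{iso}
The morphism $\cP \ra \cG$ given by Lemma \ref{familyG} is an isomorphism onto $\cG^{ss}$.
\end{prop}

\begin{proof}
{\bf Step 1:} {\em The image lies in $\cG^{ss}$.} This is Gieseker's argument. Let $p$ come from $E$, and fix $i$. Take a basis $v_1,\ldots,v_{n_i}$ of $V_i$ and weights $\gamma_1 \leq \cdots \leq \gamma_{n_i}$ with sum zero. For $1 \leq s \leq r$ let $\nu_s$ be the first index such that $v_1,\ldots,v_{\nu_s}$ generate a subsheaf of rank $s$. Then $p(v_{\nu_1} \wedge \cdots \wedge v_{\nu_r}) \neq 0$, and \eqref{LePotier} gives $\nu_s - 1 \leq (s-1)n_i/r$. So $\gamma_{\nu_s}$ is at most the mean of the function $t \mapsto \gamma_{\lfloor t \rfloor + 1}$ over $[(s-1)n_i/r, sn_i/r)$, and $\sum_s \gamma_{\nu_s} \leq 0$. By the Hilbert-Mumford criterion, some homogeneous $\SL(V_i)$-invariant $f_i$ of positive degree is non-zero on the restriction of $p$ to $\Lambda^r V_i$. A suitable product of powers of $f_0$, $f_1$, $f_2$ lies in some $B_k$.

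\medskip

\noindent {\bf Step 2:} {\em The meaning of} (G2). Let $A$ be a local Artinian $\CC$-algebra with maximal ideal $\mm$ and residue field $\CC$, and let $p \in \cG^{ss}(A)$. Let $\iota : X^\circ \hookrightarrow X$ be the non-empty open set where $p$ does not vanish modulo $\mm$. Then $p$ defines a rank $r$ quotient bundle $\cE^\circ$ of $\cV$ over $X^\circ_A$, with determinant $D$.

Since the $\theta_F$ span $B_k$, the map \eqref{thetaF} is bijective modulo $\mm$ for some $k$ and some $F$. In particular $V_j \otimes A \ra H^0(\cE^\circ \otimes L_j)$ is injective modulo $\mm$. Consider the $A$-linear forms on $H^0(\cE^\circ \otimes L_j)$ given by $\lambda(\cdot) = p(y)(\cdot \wedge w)$, for $y \in X_0 \cap X^\circ$ and $w \in \Lambda^{r-1}V$. They separate sections, and we can choose $n_j$ of them which restrict to a basis of the dual of $V_j \otimes A$. Given $h$ and $v$ as in (G2), there is a unique $v' \in V_j \otimes A$ such that these $n_j$ forms vanish on $hv - v'$. By (G2), every other form $\lambda$ vanishes on $hv - v'$ as well. Hence
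\begin{equation} \label{module}
\Hom(L_i,L_j) \cdot (V_i \otimes A) \subset V_j \otimes A \subset H^0(\cE^\circ \otimes L_j).
\end{equation}

\medskip

\noindent {\bf Step 3:} {\em Closed points.} Take $A = \CC$, and let $E$ be the image of $V_0 \otimes \cO(-N)$ in $\iota_*\cE^\circ$. It is coherent and torsion-free. Suppose that $V' \subset V_0$ generates a subsheaf of rank $s$. Then \eqref{thetaF} maps $U_0 \otimes V'$ injectively into a subspace of dimension at most $sc_k$. Thus
$$ a(r \dim V' - sn_0) \leq s(n_1+n_2) < a, $$
and so $r \dim V' \leq sn_0$. For $V' = V_0$ this shows that $E$ has rank $r$. For $V' = \ker(V_0 \ra H^0(G(N)))$ it shows that $E$ satisfies the hypothesis of Proposition \ref{quotients}. In particular $P_E \geq P$.

The restriction of $p$ to $\Lambda^r V_0$ induces a non-zero homomorphism $\det E \ra D$. So $\deg E \leq \deg D$, and $E$ belongs to the bounded family of section \ref{constants}. As $\cK$ is $q$-regular, $H^0(E(m_i))$ is spanned by products of forms with elements of $V_0$, for $i = 1,2$. By \eqref{module} it is contained in $V_i$. Therefore $P_E(q) \leq P(q)$, and the choice of $q$ forces $P_E = P$.

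Now $\deg E = \deg D$, so $\det E \ra D$ is an isomorphism. Proposition \ref{quotients} shows that $E$ is semi-stable, and $V_i = H^0(E(m_i))$ for all $i$ by comparing dimensions. So $p$ comes from a point of $\cP$. Moreover $E|_{X^\circ} = \cE^\circ$, and $X^\circ$ is the locus where $E$ is locally free. Its complement has codimension at least $2$.

\medskip

\noindent {\bf Step 4:} {\em Artinian points.} Let $A$ be arbitrary, and let $E$ and $\cK$ be the sheaves attached to $p$ modulo $\mm$. Put $H_m = H^0(\PP^n,\cO(m))$. By \eqref{module} we have multiplication maps
$$ H_{q-N} \otimes V_0 \otimes A \lra V_1 \otimes A, \qquad H_{q+1-N} \otimes V_0 \otimes A \lra V_2 \otimes A. $$
They are surjective by Step 3 and Nakayama's lemma. So their kernels $K_1$ and $K_2$ are free $A$-modules, which reduce to $H^0(\cK(q))$ and $H^0(\cK(q+1))$. Since $\cK$ is $q$-regular, the map $H_1 \otimes K_1 \ra K_2$ is surjective too. Its kernel $K_3$ is free, and its formation commutes with reduction modulo $\mm$. Consider the complex
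$$ K_3 \otimes \cO(-q-1) \lra K_1 \otimes \cO(-q) \lra V_0 \otimes \cO(-N) $$
on $\PP^n_A$, and let $\cE$ be the cokernel of the second map. A $q$-regular sheaf is generated in degree $q$ with relations in degree $q+1$, so modulo $\mm$ this complex is the beginning of a resolution of $E$. Thus all relations lift to $A$, and $\cE$ is a flat deformation of $E$.

The natural map $\cE \ra \iota_*\cE^\circ$ is injective. Indeed, by flatness it induces on the graded pieces of the $\mm$-adic filtration sums of copies of the inclusion $E \subset \iota_*(E|_{X^\circ})$. In particular $\cE$ is a sheaf on $X_A$. The map is surjective over $X^\circ$ by Nakayama's lemma. The isomorphism $\det \cE \cong D$ over $X^\circ_A$ extends to $X_A$, because the complement has codimension at least $2$. The maps $V_i \otimes A \ra H^0(\cE(m_i))$ are bijective, since they are so modulo $\mm$.

We have found a point of $\cP(A)$ over $p$. It is unique, because by the same injectivity any such point is given by the image of $V_0 \otimes \cO(-N)$ in $\iota_*\cE^\circ$. So $\cP \ra \cG^{ss}$ is a morphism of schemes of finite type which is bijective on points with values in every such algebra $A$. It is then \'etale and bijective, hence an isomorphism.
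\end{proof}

\subsection{End of the proof}

The graded algebra $B = \bigoplus_{k \geq 0} B_k$ is finitely generated by Hilbert's theorem, and $B_0 = \CC$. The good quotient of $\cG^{ss}$ is $\mathrm{Proj}\, B$. So Proposition \ref{iso} shows that $M = \mathrm{Proj}\, B$ and that $\cL$ is ample. Cover $\cG^{ss}$ by the affine open sets where the generators of $B$ do not vanish, and take semi-invariants in the \v{C}ech complex. This gives an exact sequence
$$ 0 \ra H^0_{B_+}(B)_k \ra B_k \ra H^0(M,\cL^k) \ra H^1_{B_+}(B)_k \ra 0. $$
The local cohomology modules vanish in large degree, so $B_k \cong H^0(M,\cL^k)$ for $k \gg 0$. Composing with \eqref{Bk} we obtain an isomorphism
$$ H^0(\cN(\cU_k,c_k),\Theta)^* \lra H^0(M,\cL^k) $$
which sends evaluation at $F$ to $\theta(\cdot,F)$. Its transpose is $SD$. This proves the Main Theorem.

\subsection{Proof of Theorem \ref{flat}}

Choose $N$ as in section \ref{constants}, and so large that $\cO(N)$ has no higher cohomology. We now use the single line bundle $L_0 = \cO(N)$, with $n_0 = re$, $l_0 = l$, $c = le$ and $\chi = \det V_0$. Define $\cP$ and $\cL$ accordingly. It is enough to prove Proposition \ref{iso} in this setting. Step 1 is unchanged.

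Let $p$ be a closed point of $\cG^{ss}$ and define $E$ as in Step 3. The bijectivity of \eqref{thetaF} gives $r \dim V' \leq sn_0$ directly, so Proposition \ref{quotients} applies. Together with the non-zero map $\det E \ra \cO$, it shows that $E$ is $\mu$-semi-stable with trivial determinant, and that $P_E \geq P$. Let $H$ be the hyperplane class. The last inequality, Riemann-Roch and the Bogomolov inequality give
$$ 0 \leq \mathrm{ch}_2(E) \cdot H^{d-2} \leq \mathrm{ch}_2(E^{**}) \cdot H^{d-2} \leq 0. $$
A reflexive $\mu$-semi-stable sheaf with $\mathrm{ch}_1 \cdot H^{d-1} = \mathrm{ch}_2 \cdot H^{d-2} = 0$ is locally free with vanishing rational Chern classes (\cite{S} Theorem 2). Hence $P_{E^{**}} = P \leq P_E$, so $E = E^{**}$. Thus $E$ is a semi-stable vector bundle with Hilbert polynomial $P$, and $V_0 = H^0(E(N))$.

In particular $X^\circ = X$. For a point of $\cG^{ss}$ with values in an Artinian algebra, the bundle $\cE^\circ$ is then defined on the whole of $X$, and it is the unique point of $\cP$ over $p$. So $\cP \cong \cG^{ss}$, and we conclude as before.

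\bigskip

\end{document}
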